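\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Sparse graphs with nonnegative or positive\\ Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite connected $k$-degenerate graph, and let $G^*$ be obtained from $G$ by identifying vertices with equal neighborhoods. We first prove that nonnegative Lin--Lu--Yau curvature forces $\Delta(G^*)\le (Ck)^k$, which is sharp up to the absolute constant $C$, and that positive curvature forces $|G^*|\le\exp(k^C)$. We then prove that every positively curved graph with $m$ edges has a vertex cover of size $o(m)$. Hence only finitely many positively curved graphs have minimum degree at least $s$, average degree at most $d$ and no $K_{s,t}$ subgraph; no minor or subdivision has to be excluded. It also follows that the largest positively curved graph with minimum degree at least three and Euler genus at most $g$ has $(2+o(1))g$ vertices. Finally, we solve a problem of Lu on short subdivisions of cliques.
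\end{abstract}

\section{Introduction}

A lower bound on the Ricci curvature of a manifold limits its diameter and its volume growth. Ollivier~\cite{Ollivier} carried this notion over to Markov chains by means of optimal transport, and Lin, Lu and Yau~\cite{LLY} gave the version for graphs that we study here. Cliques, hypercubes and complete bipartite graphs are all positively curved, so positive curvature by itself does not bound the order of a graph. We determine when it does so within a sparse class of graphs.

Our graphs are finite and simple. We write $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the order, number of edges, minimum degree and maximum degree of $G$. We write $d(v)$ and $N(v)$ for the degree and neighborhood of a vertex, and $\dist(u,v)$ for the distance. Let $N[v]:=N(v)\cup\{v\}$, $N(A):=\bigcup_{a\in A}N(a)$ and $[k]:=\{1,\dots,k\}$. Logarithms are natural. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ later neighbors. Two vertices $u,v$ are \emph{twins} if $N(u)=N(v)$, and $G^*$ is the graph obtained by identifying each class of twins to one vertex.

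Let $G$ be connected with $|G|\ge2$. Let $P$ be the transition matrix of the simple random walk on $G$, and let $\LL:=P-I$. For probability measures $\mu,\nu$ on $V(G)$, let $W(\mu,\nu)$ be the minimum of $\E\dist(X,Y)$ over all couplings $(X,Y)$ of $\mu$ and $\nu$. By Kantorovich duality, this is the maximum of $\sum_vf(v)(\nu(v)-\mu(v))$ over all $1$-Lipschitz functions $f$. The \emph{Lin--Lu--Yau curvature} of an edge $xy$ is
\[
\kappa(x,y):=\lim_{\alpha\to1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha},
\qquad\text{where}\quad m_x^\alpha:=\alpha\one_x+(1-\alpha)P(x,\cdot).
\]
We call $G$ \emph{positively curved} if $\kappa>0$ on every edge, and \emph{nonnegatively curved} if $\kappa\ge0$ on every edge. Both terms include connectedness. We use curvature only through the following formula.

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{t:MW}
For every edge $xy$, the curvature $\kappa(x,y)$ is the minimum of $\LL f(x)-\LL f(y)$ over all $1$-Lipschitz functions $f:V(G)\to\mathbb R$ with $f(y)-f(x)=1$. The minimum is attained by an integer-valued function.
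\end{thm}

Lu and Wang~\cite{LW} proved that only finitely many planar graphs with minimum degree at least three are positively curved. Under suitable minimum degree conditions, the same was then shown for outerplanar graphs by Liu, Lu and Wang~\cite{LLW}, for graphs with no $K_{2,t}$ minor by Bai, Liu and Song~\cite{BLS}, for graphs with no $K_t$ minor by Song~\cite{Song}, and for graphs with no $K_{s,t}$ minor by Esperet and Semaan~\cite{ES}. The most general results of this kind appear to be two. Esperet and Semaan~\cite{ES} assume bounded density and exclude the $K_{s,t}$ minors obtained by contracting disjoint stars, and Lu~\cite{Lu1} excludes short subdivisions of a clique. See~\cite{LY,Lu2} for excluded even cycles and~\cite{Genus} for degree bounds on surfaces.

Song~\cite{Song} asks which structural conditions bound the maximum degree of a positively curved graph, and Esperet and Semaan~\cite{ES} ask which properties force finiteness. The method of~\cite{BLS,Song,ES,Lu1} is to find the excluded minor or subdivision within distance two of a vertex of large degree. It does not apply when the graph is only assumed to have few edges, since a clique with every edge subdivided is $2$-degenerate. We show that having few edges is nevertheless enough, and that twins are the only obstruction. Our first result needs only nonnegative curvature.

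\begin{thm}\label{t:maxdeg}
There is an absolute constant $C$ with the following property. Let $k\ge2$, let $G$ be a nonnegatively curved $k$-degenerate graph, and let $u\in V(G)$. Then either $d(u)\le\exp(C\log^2k)$, or there is a set $U$ of at most $4k^2$ vertices such that all but at most $96k^4$ neighbors $v$ of $u$ satisfy $d(v)\le k$ and $N(v)\subseteq U$. Moreover,
\[
\Delta(G^*)\le (Ck)^k .
\]
\end{thm}

The last bound is sharp up to the value of $C$. For $k\ge5$, let $m_i:=\max\{2,i-1\}$. Let $G_k$ be the bipartite graph in which each $x\in[m_1]\times\dots\times[m_k]$ is joined to the $k$ pairs $(i,x_i)$. Then $G_k$ is $k$-degenerate, has no twins, and has maximum degree $2(k-1)!\ge(k/6)^k$. We check in Lemma~\ref{l:example} that it is positively curved. Theorem~\ref{t:maxdeg} also shows that the polynomial growth theorem for nonnegatively curved graphs of bounded degree~\cite{BCH,DLZ} applies to twin-free graphs of bounded degeneracy.

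\begin{thm}\label{t:order}
There is an absolute constant $C$ such that, for all $k\ge2$, every positively curved $k$-degenerate graph $G$ satisfies
\[
\diam(G)\le k^C\qquad\text{and}\qquad |G^*|\le\exp(k^C).
\]
\end{thm}

Thus all positively curved $k$-degenerate graphs arise from finitely many graphs by adding twins. Our next theorem has no structural hypothesis at all.

\begin{thm}\label{t:cover}
Every positively curved graph with $m\ge16$ edges has a vertex cover of size at most $8m/(\log\log m)^{1/4}$.
\end{thm}

\begin{cor}\label{c:finite}\leavevmode
\begin{enumerate}[(a)]
\item For all positive integers $s,t,d$, only finitely many positively curved graphs have minimum degree at least $s$, average degree at most $d$, and no $K_{s,t}$ subgraph.
\item The maximum order of a positively curved graph with minimum degree at least three and Euler genus at most $g$ is $(2+o(1))g$ as $g\to\infty$.
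\end{enumerate}
\end{cor}

Complete bipartite graphs and hypercubes show that none of the three hypotheses in~(a) can be omitted in general.

We also treat classes that are not assumed to have few edges. Let $F_t$ be the subgraph of the $t$-dimensional hypercube induced by the subsets of $[t]$ of size at most two.

\begin{thm}\label{t:sub}
Let $t\ge2$, and let $G$ be a nonnegatively curved graph with no $F_t$ subgraph. Then $G$ is $2^{15}t^{21}$-degenerate. If moreover $\delta(G)\ge t$, then $\Delta(G)\le2^{15}t^{21}$.
\end{thm}

Lu~\cite{Lu1} proved that a positively curved graph $G$ has $\Delta(G)\le\exp(O(t\log t))$ in two cases: when $\delta(G)\ge t$ and $G$ excludes the $1$-subdivision of $K_t$, and when $\delta(G)\ge t-1$ and $G$ excludes all subdivisions of $K_t$ with paths of length at most two. He left open whether polynomial bounds hold. Theorem~\ref{t:sub} gives both, because $G$ has no $F_t$ in the first case and no $F_{t-1}$ in the second.

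These results answer the questions of Song and of Esperet and Semaan for the following classes, which include all subgraph-closed nowhere dense classes.

\begin{cor}\label{c:class}
Let $\mathcal C$ be a class of graphs closed under taking subgraphs, and suppose that $\mathcal C$ has bounded average degree or omits some $F_r$. For every $s\ge1$, the following are equivalent.
\begin{enumerate}[(a)]
\item $K_{s,t}\notin\mathcal C$ for some $t$.
\item The nonnegatively curved graphs $G\in\mathcal C$ with $\delta(G)\ge s$ have bounded maximum degree.
\item Only finitely many graphs $G\in\mathcal C$ with $\delta(G)\ge s$ are positively curved.
\end{enumerate}
\end{cor}

For particular minor-closed classes, the papers cited above give better numerical bounds than our general ones, and several of them allow infinite graphs, which we do not. We do not know whether $\exp(k^C)$ in Theorem~\ref{t:order} can be lowered to $k^{O(k)}$. The graphs $G_k$ rule out $C^k$, in contrast with the conjecture of Gamlath, Liu, Lu and Yuan~\cite{GLLY} that positive curvature implies $|G|\le C^{\Delta(G)}$.

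Section~\ref{s:local} collects local consequences of nonnegative curvature. Theorems~\ref{t:maxdeg}, \ref{t:order}, \ref{t:cover} and~\ref{t:sub} are proved in Sections~\ref{s:maxdeg}, \ref{s:order}, \ref{s:cover} and~\ref{s:sub}, respectively. The two corollaries are derived at the ends of the last two sections.

\section{Structural properties of nonnegatively curved graphs}\label{s:local}

In this section $G$ is a nonnegatively curved graph. For vertices $u,w$ and reals $a,\eps>0$, define
\begin{gather*}
c(u,w):=|N(u)\cap N(w)|,\\
L_a(u):=\{v\in N(u):d(v)\le a\},\qquad U_\eps(u):=\{w\in V(G):c(u,w)\ge\eps d(u)\}.
\end{gather*}
Note that $u\in U_\eps(u)$ when $\eps\le1$. The sets $U_\eps(u)$ are used in~\cite{Song,Lu1}. Lemma~\ref{l:hall} is a weak form of an inequality of Lu and Wang~\cite{LW}, and Lemma~\ref{l:local}(b) appears in~\cite{ES}.

\begin{lem}\label{l:hall}
If $uv\in E(G)$ and $A\subseteq N(v)\setminus\{u\}$, then
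\[
\frac{|A|}{d(v)}\le\frac{|N(A)\cap N(u)|+2c(u,v)+2}{d(u)}.
\]
\end{lem}

\begin{proof}
Let $f:=\min\{2,\dist(\cdot,A\cup\{v\})\}$. Then $f(v)=0$, $f(u)=1$ and $\LL f(v)=1-|A|/d(v)$. For $y\in N(u)$, the number $2-f(y)$ is at most $2$ if $y\in N[v]$, and otherwise equals $\one_{N(A)}(y)$. Hence $\LL f(u)\ge1-(|N(A)\cap N(u)|+2c(u,v)+2)/d(u)$. Theorem~\ref{t:MW} gives $\LL f(v)\ge\LL f(u)$, and the lemma follows.
\end{proof}

\begin{lem}\label{l:local}\leavevmode
\begin{enumerate}[(a)]
\item If $u,w\in N(v)$, then $d(u)\le d(v)\bigl(c(u,w)+2d(v)\bigr)\le d(v)\bigl(d(w)+2d(v)\bigr)$.
\item Let $a\ge1$ and $d(u)\ge4a^2$, and put $L:=L_a(u)$ and $U:=U_{1/(2a)}(u)$. Then $N(L)\subseteq U$.
\item In the setting of (b), every $y\in N(u)\setminus L$ satisfies
\[
\frac{|L|}{d(u)}\le\frac{|U|}{d(y)}+\frac{2c(u,y)+2}{\max\{d(u),d(y)\}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is trivial if $w=u$. Otherwise apply Lemma~\ref{l:hall} with $A=\{w\}$ and use $c(u,v)\le d(v)-1$. If $v\in L$ and $w\in N(v)$, then (a) gives $c(u,w)\ge d(u)/a-2a\ge d(u)/(2a)$, which is~(b).

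For (c), we apply Lemma~\ref{l:hall} to the edge $uy$ in both directions. With $A=L\subseteq N(u)\setminus\{y\}$, it gives $|L|/d(u)\le(|U|+2c(u,y)+2)/d(y)$. With $A=N(y)\setminus U$, we have $N(A)\cap L=\emptyset$ by~(b), and so
\[
1-\frac{|U|}{d(y)}\le\frac{d(u)-|L|+2c(u,y)+2}{d(u)}.
\]
These two inequalities give (c).
\end{proof}

For $\theta\ge1$, put $p:=\theta/(\theta+1)\ge1/2$ and
\[
R=R_\theta:=(1-p)\sum_{n\ge0}p^nP^n=(I-\theta\LL)^{-1}.
\]
Let $X_0,X_1,\dots$ be a simple random walk, and let $\tau$ be independent of it with $\PP(\tau=n)=(1-p)p^n$. We write $\E_o$ for expectation when $X_0=o$. Then $\E\tau=\theta$, the law of $X_\tau$ is $R(o,\cdot)$, and every function $F$ on $V(G)$ satisfies
\begin{equation}\label{e:occupation}
\E_o\sum_{i=0}^\tau F(X_i)=\sum_{i\ge0}p^iP^iF(o)=(\theta+1)RF(o).
\end{equation}
We need two standard transport estimates, and include their proofs.

\begin{lem}\label{l:transport}\leavevmode
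\begin{enumerate}[(a)]
\item For every edge $xy$, we have $W(P(x,\cdot),P(y,\cdot))\le1+2/\max\{d(x),d(y)\}$.
\item For all vertices $x,y$, we have $W(R(x,\cdot),R(y,\cdot))\le\dist(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use duality. Let $f$ be $1$-Lipschitz.

(a) We may assume that $d(y)\ge d(x)$. The function $g:=\min\{f,\,f(y)-1+\dist(x,\cdot)\}$ is $1$-Lipschitz and $g(y)-g(x)=1$. So $Pg(y)-Pg(x)\le1$ by Theorem~\ref{t:MW}. The function $h:=f-g$ is nonnegative, vanishes on $N(y)\setminus N[x]$, and has $h(x)\le2$. So $Ph(y)\le Ph(x)+2/d(y)$. Adding these inequalities gives $Pf(y)-Pf(x)\le1+2/d(y)$.

(b) Let $g:=Rf$, and choose adjacent $u,v$ to maximize $\ell:=g(v)-g(u)$. If $\ell>0$, then Theorem~\ref{t:MW} applied to $g/\ell$ gives $\LL g(u)\ge\LL g(v)$. Since $f=g-\theta\LL g$, we get $1\ge f(v)-f(u)\ge\ell$. Thus $Rf$ is $1$-Lipschitz.
\end{proof}

\section{Proof of Theorem~\ref{t:maxdeg}}\label{s:maxdeg}

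The proof compares two estimates for the entropy of a random walk given its endpoint. In a $k$-degenerate graph, a walk through vertices of large degree can be traced back from its endpoint with $O(\log k)$ bits per step. Nonnegative curvature, on the other hand, allows a step to be postponed to any later time, so the endpoint reveals much less than that. We first separate out the vertices whose neighbors mostly have small degree.

Fix $k\ge2$ and a nonnegatively curved $k$-degenerate graph $G$. Order $V(G)$ so that each vertex has at most $k$ later neighbors, which we call its \emph{parents}. For $A\subseteq V(G)$, a vertex $w$ is a parent of at least $|N(w)\cap A|-k$ vertices of $A$. Hence
\begin{equation}\label{e:degen}
\sum_{w\in V(G)}\max\{|N(w)\cap A|-k,\,0\}\le k|A|.
\end{equation}
Let $M:=(4k)^8$. Call $u$ a \emph{hub} if $d(u)>M$ and $|L_k(u)|\ge d(u)^{3/4}$. Let $B$ be the set of vertices of degree greater than $M$ that are not hubs. Define
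\[
\beta(u):=\frac1{d(u)}\sum_{v\in N(u)}\min\Bigl\{1,\frac k{d(v)}\Bigr\}.
\]

\begin{lem}\label{l:hub}\leavevmode
\begin{enumerate}[(a)]
\item If $u$ is a hub, then $|N(L_k(u))|\le4k^2$ and $d(u)-|L_k(u)|\le96k^4\le d(u)/2$.
\item No hub has a neighbor in $B$.
\item If $u\in B$, then $\beta(u)\log d(u)\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D:=d(u)>M$, so that $D^{1/4}>16k^2$. We write $L_a$ and $U_\eps$ for $L_a(u)$ and $U_\eps(u)$. By~\eqref{e:degen} with $A=N(u)$,
\begin{equation}\label{e:heavy}
|U_\eps|\le2k/\eps\qquad\text{whenever }\eps D\ge2k.
\end{equation}
Let $k\le a\le\sqrt D/2$. Then $|U_{1/(2a)}|\le4ka$, and this set contains $N(L_a)$ by Lemma~\ref{l:local}(b). In particular $|N(L_k)|\le4k^2$. By~\eqref{e:degen} with $A=U_{1/(2a)}$,
\begin{equation}\label{e:medium}
|L_a\setminus L_k|\le4k^2a.
\end{equation}

Suppose that $u$ is a hub. Put $\alpha:=|L_k|/D\ge D^{-1/4}$ and $a:=8k^2/\alpha\le\sqrt D/2$. Let $y\in N(u)\setminus L_a$. Then $|U_{1/(2k)}|/d(y)\le\alpha/2$, so Lemma~\ref{l:local}(c) applied to $L_k$ gives
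\begin{equation}\label{e:common}
c(u,y)\ge\frac\alpha4\max\{D,d(y)\}-1\ge\frac\alpha8\max\{D,d(y)\}.
\end{equation}
As $\alpha D\ge16k$, there are at most $16k/\alpha$ such vertices $y$, by~\eqref{e:heavy}. With~\eqref{e:medium}, this gives
\[
D-|L_k|\le48k^4/\alpha\le48k^4D^{1/4}\le D/2.
\]
Thus $\alpha\ge1/2$, and the first inequality now yields (a). If $y\in N(u)$ and $d(y)>M$, then $y\notin L_a$, and (a) and~\eqref{e:common} give $|L_k(y)|\ge d(y)/16-96k^4\ge d(y)^{3/4}$. So $y$ is a hub, which proves~(b).

Finally, let $u\in B$. By~\eqref{e:medium} with $a=\sqrt D/2$,
\[
\beta(u)\le\frac{D^{3/4}+2k^2\sqrt D}{D}+\frac{2k}{\sqrt D}\le2D^{-1/4}.
\]
Since $D^{-1/4}\log D\le4/e$, part (c) follows.
\end{proof}

For a given $\theta\ge1$, define
\[
S:=\sum_{i=0}^\tau\frac1{d(X_i)}\qquad\text{and}\qquad\gamma(y):=\E_y\log\bigl(d(y)\min\{1,S\}\bigr).
\]
The argument of the logarithm is always at least one. The next lemma measures what is gained by postponing a step. Coupled walks and entropy were used by Salez~\cite{Salez} and by M\"unch and Salez~\cite{MS} to study nonnegatively curved graphs. Here we need an estimate that remains useful when the walk is much shorter than the degrees it meets.

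\begin{lem}\label{l:gain}
For every $\theta\ge1$ and all adjacent vertices $x,y$,
\[
\sum_zR(x,z)\log\frac{R(x,z)}{R(y,z)}\le\log d(y)-\frac{\gamma(y)}2+3.
\]
\end{lem}

\begin{proof}
Let $(X_n,Y_n)$ be the Markov chain started at $(x,y)$ in which both coordinates take simple random walk steps. The two steps are coupled optimally when $X_n$ and $Y_n$ are adjacent, and independently otherwise. Let $\tau$ be independent of this chain. Let $\sigma$ be the least $n\ge1$ such that $n>\tau$, or $\dist(X_n,Y_n)\ne1$, or $Y_n=X_{n-1}$. Define
\[
J:=\{\sigma\le\tau,\ X_\sigma=Y_\sigma\}\qquad\text{and}\qquad T:=\one_J+\sum_{0\le n<\sigma}\frac1{d(Y_n)}.
\]
Note that $T\ge1/d(y)$.

\begin{claim}\label{cl:density}
$\E[T\one_{\{X_\tau=z\}}]\le3R(y,z)$ for every vertex $z$.
\end{claim}

\begin{proof}
The events $E_n:=\{n<\sigma,\ n<\tau,\ Y_{n+1}=X_n\}$ are disjoint, since $\sigma=n+1$ on $E_n$. Condition on the first $n$ steps and on $n<\sigma$. Then $\tau\ge n$, and $X_n$ is adjacent to $Y_n$. The event $E_n\cap\{Y_\tau=z\}$ has conditional probability $pR(X_n,z)/d(Y_n)$, while $\{X_\tau=z\}$ has conditional probability $R(X_n,z)$. Therefore
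\[
R(y,z)\ge\sum_{n\ge0}\PP(E_n,\ Y_\tau=z)=p\,\E\Bigl[\one_{\{X_\tau=z\}}\sum_{n<\sigma}\frac1{d(Y_n)}\Bigr].
\]
By the Markov property at time $\sigma$, we also have $R(y,z)\ge\PP(J,\ Y_\tau=z)=\PP(J,\ X_\tau=z)$. The claim follows because $p\ge1/2$.
\end{proof}

\begin{claim}\label{cl:tail}
Let $S':=\sum_{n=0}^\tau1/d(Y_n)$. Then $\PP(S'\ge a)\le2\PP(T\ge a)+3a$ for all $0<a\le1$.
\end{claim}

\begin{proof}
Let $\rho$ be the minimum of $\sigma$ and the least $n\ge0$ with $\sum_{i\le n}1/d(Y_i)\ge a$. Then $\sum_{n<\rho}1/d(Y_n)<a$. Let $A_0,A_1,A_2$ be the intersections of $\{\rho=\sigma\le\tau\}$ with
\[
\{X_\sigma=Y_\sigma\},\qquad\{Y_\sigma=X_{\sigma-1}\},\qquad\{\dist(X_\sigma,Y_\sigma)\ge2\},
\]
respectively. Condition on the first $n$ steps and on $n<\rho$. The probability that $Y_{n+1}=X_n$ is $1/d(Y_n)$. By Lemma~\ref{l:transport}(a), the expectation of $\dist(X_{n+1},Y_{n+1})-1$ is at most $2/d(Y_n)$. Hence the probability that this distance is at least two exceeds the probability that it is zero by at most $2/d(Y_n)$. Independently, $\tau\ge n+1$ with probability $p$. Taking expectations and summing over $n$ gives
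\[
\PP(A_1)\le a\qquad\text{and}\qquad\PP(A_2)\le\PP(A_0)+2a.
\]
If $S'\ge a$, then $\rho\le\tau$, so either $\rho<\sigma$ or one of $A_0,A_1,A_2$ occurs. Thus $\PP(S'\ge a)\le\PP(\rho<\sigma)+2\PP(A_0)+3a$. The events $\{\rho<\sigma\}$ and $A_0$ are disjoint, and each implies $T\ge a$.
\end{proof}

Integrating Claim~\ref{cl:tail} against $da/a$ over $[1/d(y),1]$ gives $\gamma(y)\le2\E\log(d(y)T)+3$. By Jensen's inequality and Claim~\ref{cl:density},
\[
\E\log T\le\E\log\E[T\mid X_\tau]\le\log3-\sum_zR(x,z)\log\frac{R(x,z)}{R(y,z)}.
\]
Since $\log3+3/2<3$, this proves Lemma~\ref{l:gain}.
\end{proof}

\begin{lem}\label{l:key}
For every $\theta\ge1$ and every vertex $o$, we have $R(\one_B\gamma)(o)\le8\log M$.
\end{lem}

\begin{proof}
We write $\HH$ for Shannon entropy. Let $\xi$ be the first move of the walk: $\xi:=X_1$ if $\tau\ge1$, and $\xi:=*$ if $\tau=0$. Let $\Gamma:=(X_0,\dots,X_\tau)$. For the walk started at $y$, define
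\[
\eta(y):=\HH(\xi\mid X_\tau)\qquad\text{and}\qquad h(y):=\HH(\Gamma\mid X_\tau).
\]
These are finite. The chain rule and the Markov property give $h=\eta+pPh$, so
\begin{equation}\label{e:chain}
h=(\theta+1)R\eta.
\end{equation}

\begin{claim}\label{cl:lower}
Every vertex $y$ satisfies $\eta(y)\ge\gamma(y)/4-3$. If $y$ is a hub, then $\eta(y)\ge p^2\log d(y)-\log M$.
\end{claim}

\begin{proof}
For $x\in N(y)$ we have $\PP(\xi=x\mid X_\tau=z)=pR(x,z)/(d(y)R(y,z))$. Discarding the contribution of $\xi=*$ and using Lemma~\ref{l:gain}, we get
\[
\eta(y)\ge\frac p{d(y)}\sum_{x\in N(y)}\sum_zR(x,z)\log\frac{d(y)R(y,z)}{R(x,z)}\ge p\Bigl(\frac{\gamma(y)}2-3\Bigr)\ge\frac{\gamma(y)}4-3.
\]

Let $y$ be a hub. Given $X_2$ and the event $\tau\ge2$, the vertices $X_1$ and $X_\tau$ are independent. As conditioning does not increase entropy, $\eta(y)\ge p^2\HH(X_1\mid X_2)$. Let $\zeta:=(0,X_2)$ if $X_1\in L_k(y)$, and $\zeta:=(1,X_1)$ otherwise. By Lemma~\ref{l:hub}(a), $\zeta$ takes at most $4k^2+96k^4\le M$ values. Each value of $\zeta$ determines $X_1$ or $X_2$, so these two vertices are independent given $\zeta$. Hence $\HH(X_1\mid X_2)\ge\HH(X_1\mid\zeta)\ge\log d(y)-\log M$.
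\end{proof}

\begin{claim}\label{cl:upper}
$h(o)\le(\theta+1)\bigl(\log M+p^2R(\beta\log d)(o)\bigr)$.
\end{claim}

\begin{proof}
For adjacent $w,v$, let $q(w,v):=1/(2k)$ if $v$ is a parent of $w$, and $q(w,v):=1/(2d(w))$ otherwise. Then $\sum_vq(w,v)\le1$. Give a walk $(x_0,\dots,x_n)$ the weight $2^{-n-1}\prod_{i=1}^{n-1}q(x_{i+1},x_i)$. For each $z$, the walks from $o$ to $z$ have total weight at most one. By Gibbs' inequality,
\begin{equation}\label{e:gibbs}
h(o)\le(\theta+1)\log2+\sum_{i\ge1}p^{i+1}\,\E_o\bigl[-\log q(X_{i+1},X_i)\bigr].
\end{equation}
If $X_i$ is a parent of $X_{i+1}$, then $-\log q(X_{i+1},X_i)=\log(2k)$. Otherwise $X_{i+1}$ is a parent of $X_i$. Given $X_0,\dots,X_i$, this second case has probability at most $\min\{1,k/d(X_i)\}$. When it occurs, Lemma~\ref{l:local}(a) gives
\[
-\log q(X_{i+1},X_i)=\log(2d(X_{i+1}))\le\log2+\log d(X_{i-1})+\log\bigl(3d(X_i)^2\bigr).
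\]
Since $k\ge2$, we have $\min\{1,k/j\}\log(3j^2)\le\log(3k^2)$ for all $j\ge1$. Consequently
\[
\E_o\bigl[-\log q(X_{i+1},X_i)\bigr]\le\log(6k^3)+P^{i-1}(\beta\log d)(o).
\]
Substitute this into~\eqref{e:gibbs}, and use~\eqref{e:occupation} and $12k^3\le M$.
\end{proof}

Let $F:=\eta-p^2\beta\log d$. By~\eqref{e:chain} and Claim~\ref{cl:upper}, $RF(o)\le\log M$. On the other hand,
\[
F\ge\tfrac14\one_B\gamma-\log M
\]
at every vertex. At vertices of degree at most $M$, this holds because $\eta\ge0$ and $\beta\le1$. At hubs it follows from Claim~\ref{cl:lower}. On $B$ it follows from Claim~\ref{cl:lower} and Lemma~\ref{l:hub}(c), since $\log M\ge6$. Applying $R$ proves Lemma~\ref{l:key}.
\end{proof}

We now define
\[
\phi:=\one_B\log d,\qquad\Lambda:=\max\{1,\max\phi\},\qquad Q:=M^{64},\qquad\theta_0:=16Q\Lambda,
\]
and let $B':=\{y\in B:d(y)>Q\}$. We use Lemma~\ref{l:key} twice. It shows that the walk soon leaves $B'$, and also that $\phi$ can only decrease slowly along the walk.

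\begin{lem}\label{l:scales}\leavevmode
\begin{enumerate}[(a)]
\item $R_{\theta_0}(o,B')\le1/4$ for every vertex $o$.
\item $\Lambda=O(\log^2k)$, with an absolute implied constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $\theta=\theta_0$, and let $S_i:=\sum_{j=i}^\tau1/d(X_j)$. By the Markov property, \eqref{e:occupation} and Lemma~\ref{l:key},
\[
\E_o\sum_{i=0}^\tau\one_B(X_i)\log\bigl(d(X_i)\min\{1,S_i\}\bigr)\le8(\theta+1)\log M=\frac{\theta+1}8\log Q.
\]
All terms are nonnegative. So the expected number of indices $i\le\tau$ with $X_i\in B'$ and $d(X_i)S_i>Q$ is at most $(\theta+1)/8$. Any other index $i\le\tau$ with $X_i\in B'$ satisfies
\[
e^{-\Lambda}\le S_i<1\qquad\text{and}\qquad S_{i+1}=S_i-\frac1{d(X_i)}\le e^{-1/Q}S_i.
\]
As $S_i$ decreases with $i$, there are at most $1+Q\Lambda\le\theta/8$ such indices. Now~\eqref{e:occupation} with $F=\one_{B'}$ gives~(a).

(b) Let $\theta\ge1$ be arbitrary, and start the walk at $y\in B$. If $X_\tau\in B$, then $S\ge e^{-\phi(X_\tau)}$. Otherwise, the first vertex of the walk outside $B$ has degree at most $M$ by Lemma~\ref{l:hub}(b), and so $S\ge1/M$. It follows that
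\[
\one_B\gamma\ge\phi-R_\theta\phi-\log M
\]
on $B$. This is trivially true outside $B$. Applying $R_\theta$ and Lemma~\ref{l:key}, we obtain $R_\theta\phi-R_\theta^2\phi\le9\log M$. Since $R_\theta=(I-\theta\LL)^{-1}$, this says that
\[
\theta\frac{\partial}{\partial\theta}R_\theta\phi=R_\theta^2\phi-R_\theta\phi\ge-9\log M.
\]
We may assume that $B\ne\emptyset$, and choose $o$ with $\phi(o)=\Lambda$. Then $R_1\phi(o)\ge\Lambda/2$. Integrating from $1$ to $\theta_0$ and using (a) gives
\[
\frac\Lambda2-9\log M\,\log(16Q\Lambda)\le R_{\theta_0}\phi(o)\le\log Q+\frac\Lambda4.
\]
As $\log\Lambda\le\sqrt\Lambda$, we get $\Lambda=O(\log^2M+\sqrt\Lambda\log M)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:maxdeg}]
If $u$ is not a hub, then $d(u)\le\max\{M,e^\Lambda\}=\exp(O(\log^2k))$ by Lemma~\ref{l:scales}(b). If $u$ is a hub, then $U:=N(L_k(u))$ has the required properties by Lemma~\ref{l:hub}(a). In that case the number of twin classes in $N(u)$ is at most
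\[
96k^4+\sum_{j\le k}\binom{4k^2}j\le96k^4+(4ek)^k.
\]
Both bounds are at most $(Ck)^k$ for a suitable absolute constant $C$.
\end{proof}

It remains to verify the example from the introduction.

\begin{lem}\label{l:example}
For every $k\ge5$, the graph $G_k$ is positively curved.
\end{lem}

\begin{proof}
Clearly $G_k$ is connected. Consider an edge $xu$ with $u=(i,x_i)$, and let $D:=d(u)\ge4(k-2)!\ge k(k-1)$. Let $A\subseteq N(x)\setminus\{u\}$ have size $a\ge1$. The proportion of $N(u)$ outside $N(A)$ is $\prod_{(j,x_j)\in A}(1-1/m_j)$. This is at most $\prod_{j=k-a}^{k-1}(1-1/j)=1-a/(k-1)$ if $a\le k-2$, and at most $1/(2k-2)$ if $a=k-1$. In both cases,
\[
\frac{|N(A)\cap N(u)|}D\ge\frac ak+\frac1{k(k-1)}\ge\frac ak+\frac1D.
\]
We transport $P(x,\cdot)$ to $P(u,\cdot)$ as follows. First move mass $1/D$ from $u$ to $x$. The remaining masses satisfy Hall's condition, by the inequality above and because $u$ is adjacent to all of $N(u)$. So they can also be moved along single edges. If $f$ is $1$-Lipschitz and $f(u)-f(x)=1$, then averaging over this coupling $(w,y)$ gives
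\[
\LL f(x)-\LL f(u)=\E[1+f(w)-f(y)]\ge2/D.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:order}}\label{s:order}

A geodesic in a positively curved graph contains few vertices of small degree, because the Laplacian of the distance from its first vertex is strictly decreasing along it. We use Lemma~\ref{l:scales} to move an arbitrary geodesic onto such vertices.

\begin{proof}[Proof of Theorem~\ref{t:order}]
Let $G$ be positively curved and $k$-degenerate. We keep the notation of Section~\ref{s:maxdeg} and take $\theta=\theta_0$. By Lemma~\ref{l:scales}(b), both $Q$ and $\theta$ are $k^{O(1)}$.

Let $V_Q$ be the set of vertices of degree at most $Q$. At least half of the neighbors of a hub lie in $V_Q$, and $R\ge pRP$ entrywise. So $R(o,\cdot)$ gives the hubs total mass at most $4R(o,V_Q)$. Every vertex is a hub or lies in $V_Q\cup B'$. Hence Lemma~\ref{l:scales}(a) gives
\begin{equation}\label{e:low}
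R(o,V_Q)\ge3/20\qquad\text{for every vertex }o.
\end{equation}

Let $\ell:=\lceil40\theta\rceil$ and $r:=\lfloor\diam(G)/\ell\rfloor$. Choose $x_0,\dots,x_r$ in order on a geodesic, with consecutive vertices at distance $\ell$. Let $f:=\dist(x_0,\cdot)$. By gluing the couplings from Lemma~\ref{l:transport}(b), we obtain random vertices $Z_0,\dots,Z_r$ such that $Z_j$ has law $R(x_j,\cdot)$ and $\E\dist(Z_j,Z_{j+1})\le\ell$. Note that $\E\dist(x_j,Z_j)\le\theta$. The nonnegative integers
\[
b_j:=\dist(Z_j,Z_{j+1})-f(Z_{j+1})+f(Z_j)\qquad(0\le j<r)
\]
therefore satisfy $\E\sum_jb_j\le r\ell-(r\ell-2\theta)=2\theta$.

Call $j$ \emph{good} if $Z_j\in V_Q$ and $\dist(x_j,Z_j)<\ell/2$. By~\eqref{e:low} and Markov's inequality, each $j$ is good with probability at least $1/10$. Suppose that $i<j$ are good and $b_i=\dots=b_{j-1}=0$. Then $Z_i\ne Z_j$ and $f(Z_j)-f(Z_i)=\dist(Z_i,Z_j)$. Applying Theorem~\ref{t:MW} to each edge of a geodesic from $Z_i$ to $Z_j$, we get $\LL f(Z_j)<\LL f(Z_i)$.

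On $V_Q$, the values of $\LL f$ are fractions in $[-1,1]$ with denominator at most $Q$, and there are at most $3Q^2$ of these. So the number of good indices is at most $3Q^2(1+\sum_jb_j)$. Taking expectations gives $r+1\le30Q^2(1+2\theta)$. Thus $\diam(G)<(r+1)\ell=k^{O(1)}$.

Identifying twins does not increase distances. By Theorem~\ref{t:maxdeg},
\[
|G^*|\le(\Delta(G^*)+1)^{\diam(G)}\le\exp(k^{O(1)}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:cover}}\label{s:cover}

A uniform positive lower bound on the curvature bounds the mean distance; see M\"unch~\cite{Munch} for a sharp form. In the next lemma, a lower bound is known only near the vertices of small degree. We pass from a gradient estimate to a bound on electrical flows by the duality used in electric routing~\cite{KM}.

\begin{lem}\label{l:thin}
Let $G$ be a positively curved graph with $m\ge16$ edges, and let $T\ge1$. Then at most $6T^3m/\log\log m$ edges have both ends of degree at most $T$.
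\end{lem}

\begin{proof}
Call these edges \emph{thin}. Suppose that there are $m'\ge1$ of them, and let $Z$ be the set of their ends. By Lemma~\ref{l:local}(a), all vertices of $N(Z)$ have degree at most $3T^2$. By Theorem~\ref{t:MW}, $d(x)d(y)\kappa(x,y)$ is a positive integer for every edge $xy$. Hence every edge meeting $Z$ has curvature at least $1/(3T^3)$.

Let $\pi(x):=d(x)/(2m)$. For $z\in Z$, the function $\one_z-\pi(z)$ has $\pi$-mean zero, so there is a function $g_z$ with $-\LL g_z=\one_z-\pi(z)$. Let $g:=\sum_{z\in Z}\pm g_z$, with arbitrary signs, and choose adjacent $x,y$ to maximize $\ell:=g(y)-g(x)$. If $\ell>0$, then Theorem~\ref{t:MW} applied to $g/\ell$ gives
\[
0<\ell\,\kappa(x,y)\le\LL g(x)-\LL g(y)\le\one_Z(x)+\one_Z(y).
\]
So $xy$ meets $Z$, and $\ell\le6T^3$. As the signs were arbitrary,
\begin{equation}\label{e:flow}
\sum_{z\in Z}|g_z(x)-g_z(y)|\le6T^3\qquad\text{for every edge }xy.
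\end{equation}

Let $f_z:=\dist(z,\cdot)$ and $\mu_z:=\sum_x\pi(x)f_z(x)$. Summation by parts gives
\[
\sum_{xy\in E(G)}\bigl(g_z(x)-g_z(y)\bigr)\bigl(f_z(x)-f_z(y)\bigr)=-\sum_xd(x)f_z(x)\LL g_z(x)=-d(z)\mu_z.
\]
Since $f_z$ is $1$-Lipschitz, \eqref{e:flow} yields $\sum_{z\in Z}d(z)\mu_z\le6T^3m$. Put $r:=6T^3m/m'$. As $\sum_{z\in Z}d(z)\ge2m'$, some $z\in Z$ has $\mu_z\le r/2$. By Markov's inequality, the degrees of the vertices within distance $r$ of $z$ sum to at least $m$.

Let $zz'$ be a thin edge, and let $D_i$ be the largest degree within distance $i$ of $\{z,z'\}$. Then $D_0\le T$, and $D_{i+1}\le3D_i^2$ by Lemma~\ref{l:local}(a). So $3D_i\le(3T)^{2^i}$, and
\[
m\le\sum_{0\le i\le r}D_0D_1\cdots D_i\le(3T)^{2^{r+1}}.
\]
Since $r\ge6T^3$, it follows that $\log\log m\le(r+1)\log2+\log\log(3T)\le r$. This is the required bound on $m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
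Let $T:=(\log\log m)^{1/4}\ge1$. Take all vertices of degree greater than $T$, and one end of each edge that they do not cover. By Lemma~\ref{l:thin}, this vertex cover has size at most $2m/T+6m/T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:finite}]
(a) Let $G$ be such a graph, and put
\[
a:=2d,\qquad q:=4as,\qquad b:=\max\Bigl\{4a^2,\ qt\binom qs\Bigr\}.
\]
We first show, as in~\cite{ES}, that $|L_a(u)|\le b$ for every vertex $u$. We may assume that $D:=d(u)>b$. For any set $A$ of at most $q$ vertices, at most $t\binom qs$ vertices have $s$ or more neighbors in $A$. If $U:=U_{1/(2a)}(u)$ contained a set $A$ of size $q$, then
\[
2sD\le\sum_{w\in A}c(u,w)=\sum_{v\in N(u)}|N(v)\cap A|\le sD+qt\binom qs,
\]
contrary to $D>b$. So $|U|<q$. By Lemma~\ref{l:local}(b), each vertex of $L_a(u)$ has at least $s$ neighbors in $U$. Hence $|L_a(u)|\le t\binom qs\le b$.

Let $n:=|G|$ and $m:=e(G)\le dn/2$. We may assume that $m\ge16$. Let $X$ be the vertex cover from Theorem~\ref{t:cover}. At least $n/2$ vertices have degree at most $a$, and each lies in $X$ or in $L_a(u)$ for some $u\in X$. Thus
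\[
\frac n2\le(b+1)|X|\le\frac{4(b+1)dn}{(\log\log m)^{1/4}}.
\]
This bounds $m$, and hence $n$, in terms of $s,t,d$.

(b) Let $G$ be such a graph on $n$ vertices. Euler's formula gives $e(G)\le3(n+g)$, so $G$ has a vertex cover $X$ of size $o(n+g)$. The edges between $X$ and its complement form a bipartite graph, and there are at least $3(n-|X|)$ of them. By Euler's formula again, $3(n-|X|)\le2(n+g)$. Thus $n\le2g+o(n+g)$, and so $n\le(2+o(1))g$. Conversely, $K_{3,2g+2}$ is positively curved, and it has Euler genus $g$ by a theorem of Ringel~\cite{Ringel}.
\end{proof}

\section{Proof of Theorem~\ref{t:sub}}\label{s:sub}

Claim~\ref{cl:many} below follows the random embedding argument of Lu~\cite{Lu1}. He points out that a polynomial bound on $|U_\eps(u)|$ is the missing step. Claim~\ref{cl:drc} obtains one by dependent random choice; see~\cite{Furedi,FS}.

\begin{proof}[Proof of Theorem~\ref{t:sub}]
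Let
\[
q:=4t^3,\qquad\eps:=1/q,\qquad a:=2q^2t,\qquad D_0:=8qa^2t^4=2^{15}t^{21}.
\]
Call a pair of distinct vertices \emph{poor} if it has fewer than $t^2$ common neighbors. Any $t$ neighbors of a vertex include a poor pair. Otherwise we could build $F_t$ greedily, since $|F_t|\le t^2$. Let $u$ be a vertex of degree $D\ge D_0$.

\begin{claim}\label{cl:drc}
$|U_{1/j}(u)|<2jt$ for every integer $1\le j\le2a$.
\end{claim}

\begin{proof}
Suppose that $A\subseteq U_{1/j}(u)$ has size $2jt$. Choose $v\in N(u)$ uniformly at random. The set $N(v)\cap A$ has expected size at least $2t$. The expected number of poor pairs in it is at most $\binom{2jt}2t^2/D\le1$. So for some $v$, deleting one vertex of each poor pair leaves at least $t$ neighbors of $v$ with no poor pair, a contradiction.
\end{proof}

\begin{claim}\label{cl:many}
$|L_a(u)|\ge\eps D$.
\end{claim}

\begin{proof}
Suppose not, and let $U:=U_\eps(u)$. By Claim~\ref{cl:drc}, $|U|<\eps a\le\eps D$. So at least $(1-2\eps)D$ neighbors $v$ of $u$ lie outside $L_a(u)\cup U$. For each of them, Lemma~\ref{l:hall} with $A=N(v)\setminus U$ gives
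\[
|N(A)\cap N(u)|\ge(1-\eps)D-2\eps D-2\ge(1-4\eps)D.
\]
Hence, for at least $(1-6\eps)D^2$ ordered pairs $(v,v')$ of neighbors of $u$, we can fix a common neighbor $w(v,v')\notin U$.

Choose $v_1,\dots,v_t\in N(u)$ independently and uniformly. For $i<j$, the probability that $v_i=v_j$ or that $w_{ij}:=w(v_i,v_j)$ is undefined is at most $7\eps$. For $l\notin\{i,j\}$, the probability that $w_{ij}$ is defined and $v_l\in N[w_{ij}]$ is at most $2\eps$. Since $\binom t2(2t+3)\eps<1$, some choice avoids all these events. Then the vertices $u$, $v_i$ and $w_{ij}$ are all distinct, and they form a copy of $F_t$, a contradiction.
\end{proof}

Let $U':=U_{1/(2a)}(u)$, so that $|U'|<4at$. Suppose that $y\in N(u)$ and $d(y)\ge D$. Lemma~\ref{l:local}(c) and Claim~\ref{cl:many} give $\eps D\le4at+2c(u,y)+2$, and so $c(u,y)\ge\eps D/4$. By Claim~\ref{cl:drc}, there are fewer than $8qt$ such vertices $y$. Thus every vertex of $G$, whatever its degree, has at most $D_0$ neighbors of at least its own degree. Ordering the vertices by degree shows that $G$ is $D_0$-degenerate.

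Now suppose that $\delta(G)\ge t$. By Lemma~\ref{l:local}(b), each vertex of $L_a(u)$ is a common neighbor of a poor pair in $U'$. Hence
\[
\eps D\le|L_a(u)|\le t^2\binom{4at}2<8a^2t^4=\eps D_0,
\]
a contradiction. So in this case no vertex has degree at least $D_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
There is a $k\ge2$ such that every nonnegatively curved graph in $\mathcal C$ is $k$-degenerate. This is clear if $\mathcal C$ has bounded average degree, and otherwise it follows from Theorem~\ref{t:sub}. If (a) holds and $\delta(G)\ge s$, then a vertex satisfying the second alternative of Theorem~\ref{t:maxdeg} has degree at most $96k^4+t\binom{4k^2}s$. So (a) implies~(b). By the diameter bound in Theorem~\ref{t:order}, (b) implies~(c). Finally, (c) implies (a), because $K_{s,t}$ is positively curved and has minimum degree $s$ for every $t\ge s$.
\end{proof}

\begin{thebibliography}{99}

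\bibitem{BCH} S.~Bai, H.~Cheng, and B.~Hua. Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth. arXiv:2612.08697, 2026.

\bibitem{BLS} S.~Bai, X.~Liu, and Z.-X.~Song. Positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor. arXiv:2610.05519, 2026.

\bibitem{DLZ} Y.~Ding, S.~Liu, and C.~Zhou. A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature. arXiv:2612.15157, 2026.

\bibitem{ES} L.~Esperet and J.~Semaan. Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors. arXiv:2610.10307, 2026.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{Furedi} Z.~F\"uredi. On a Tur\'an type problem of Erd\H{o}s. \emph{Combinatorica}, 11:75--79, 1991.

\bibitem{GLLY} E.~G.~K.~M.~Gamlath, X.~Liu, L.~Lu, and X.~Yuan. A tight bound on $\{C_3,C_5\}$-free connected graphs with positive Lin--Lu--Yau Ricci curvature. arXiv:2312.16593.

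\bibitem{KM} J.~Kelner and P.~Maymounkov. Electric routing and concurrent flow cutting. \emph{Theoret. Comput. Sci.}, 412:4123--4135, 2011.

\bibitem{LY} H.~Lin and Z.~You. Graphs with positive Lin--Lu--Yau curvature without quadrilaterals. \emph{Calc. Var. Partial Differential Equations}, 65:221, 2026.

\bibitem{LLY} Y.~Lin, L.~Lu, and S.-T.~Yau. Ricci curvature of graphs. \emph{Tohoku Math. J.}, 63:605--627, 2011.

\bibitem{LLW} X.~Liu, L.~Lu, and Z.~Wang. On the size of outerplanar graphs with positive Lin--Lu--Yau Ricci curvature. arXiv:2409.13666, 2024.

\bibitem{Lu1} L.~Lu. Topological clique exclusion in positively curved graphs. arXiv:2611.33694, 2026.

\bibitem{Lu2} L.~Lu. Degree bounds for positively curved graphs with forbidden even cycles. arXiv:2612.03256, 2026.

\bibitem{LW} L.~Lu and Z.~Wang. On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature. \emph{European J. Combin.}, 135:104355, 2026.

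\bibitem{Munch} F.~M\"unch. Reflective graphs, Ollivier curvature, effective diameter, and rigidity. arXiv:2205.15857, 2022.

\bibitem{MS} F.~M\"unch and J.~Salez. Mixing time and expansion of non-negatively curved Markov chains. \emph{J. \'Ec. polytech. Math.}, 10:575--590, 2023.

\bibitem{MW} F.~M\"unch and R.~K.~Wojciechowski. Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds. \emph{Adv. Math.}, 356:106759, 2019.

\bibitem{Ollivier} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{Ringel} G.~Ringel. Der vollst\"andige paare Graph auf nichtorientierbaren Fl\"achen. \emph{J. Reine Angew. Math.}, 220:88--93, 1965.

\bibitem{Salez} J.~Salez. Sparse expanders have negative curvature. \emph{Geom. Funct. Anal.}, 32:1486--1513, 2022.

\bibitem{Song} Z.-X.~Song. On the maximum degree and order of $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature. arXiv:2610.08706, 2026.

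\bibitem{Genus} A sharp curvature threshold for degree bounds in graphs of bounded Euler genus. Preprint, arXiv:2612.08459, 2026.

\end{thebibliography}

\end{document}
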